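\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\deff}{d_{\rm eff}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Work and equilibration under arbitrarily many quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic protocols in closed quantum systems are often modelled by replacing the state after every quench by an equilibrium ensemble. Perarnau-Llobet et al.\ obtained laws for work and entropy production from this prescription, and left open when it follows from unitary dynamics. Here we derive it for independent random waiting times, with errors that do not grow with the number $N$ of quenches. For time averaged states, the long-time mean square error of any observable of unit norm is at most $2G/\deff$, where $G$ is the gap degeneracy and $\deff$ the effective dimension after the first quench. Known multi-step bounds grow as $2^N$. For Gibbs and generalised Gibbs ensembles (GGE), we reduce the validity of a whole protocol to conditions on single Hamiltonians. For free fermions, we bound the error in the work by the entropy production and show that local observables follow the GGE. We then give necessary and sufficient conditions for the minimum work principle in the unitary dynamics, both for generic paths in finite systems and for weak local driving of a fermionic chain in a GGE.
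\end{abstract}
\maketitle

Thermodynamics describes a slow process as a succession of equilibrium states. A closed quantum system never reaches such a state, since its evolution is unitary. It is nevertheless well understood why it appears to do so after a single quench. If many energy levels are populated and few energy gaps coincide, expectation values stay near their time average for most times \cite{Reimann,Linden,Short,ShortFarrelly}. In integrable models this average is described by a generalised Gibbs ensemble (GGE) \cite{Rigol}, as has been established for broad classes of quadratic Hamiltonians \cite{Cramer,Gluza16,Gluza19,Murthy}.

A second line of research concerns work extraction, which calls for many quenches. Perarnau-Llobet, Riera, Gallego, Wilming and Eisert \cite{PL} connected the two by using the equilibrium ensemble of each step as the initial state of the next (see also Ref.~\cite{Modak}). Within this model they gave sufficient conditions for vanishing entropy production and for the minimum work principle, and they found numerically that the principle can fail for a GGE. The model itself was an assumption, and its range of validity was posed as an open question. The difficulty is that the coherences discarded at one step survive in the true state, and a later quench can turn them into populations.

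To our knowledge, the closest general results are those of Dowling et al.\ \cite{Dowling1,Dowling2} on $N$ interventions separated by random times. Their mean square error is of order $(2^N-1)/\deff$ for infinite times and $2^{3N-1}\mathfrak g^N/\deff$ for finite ones, where $\mathfrak g\ge1$ counts nearby gaps and $\deff$ is the smallest effective dimension encountered. These bounds also cover measurements. However, they become trivial once $N$ is comparable to the number of particles, and so cannot reach the quasi-static limit. Other work controls the mean evolution under random times \cite{Boixo,Chiang,Figueroa}, the diagonal entropy or effective dimension after one operation \cite{Ikeda,Gallego}, fluctuations with the starting time of a process \cite{Wang}, or the randomness generated by two or three quenches \cite{Zhou}.

In this work we show that, for quenches, the errors do not accumulate. The reason is that the variance caused by one waiting time is bounded by the purity which the effective state loses in that step, and purity can be lost only once. This turns the framework of Ref.~\cite{PL} into a statement about unitary dynamics. We also replace its sufficient conditions for the minimum work principle by necessary and sufficient ones.

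Sec.~\ref{sec:models} fixes the models and protocols. Sec.~\ref{sec:main} contains the main result and its consequences for the other ensembles. In Sec.~\ref{sec:work} we study entropy production and the minimum work principle, and in Sec.~\ref{sec:fermions} free fermions. Proofs are given in the appendices.

\section{Equilibration models and protocols}\label{sec:models}

A protocol is a list of Hamiltonians $H_0,\dots,H_N$ on a space of dimension $d\ge2$. The system starts in $\rho_0$, and after the $m$-th quench it evolves for a time $t_m$,
\begin{equation}
\rho_m=U_m\rho_{m-1}U_m^\dagger,\qquad U_m=e^{-iH_mt_m}.
\end{equation}
The extracted work is
\begin{align}
W&=\sum_{m=1}^N\tr\rho_{m-1}(H_{m-1}-H_m)\nonumber\\
&=\tr\rho_0H_0-\tr\rho_NH_N .\label{eq:W}
\end{align}
No equilibrium description can hold for all waiting times: $H_2=-H_1$ with $t_2=t_1$ restores the initial state. We therefore draw the $t_m$ independently and uniformly from $[0,T]$, much as in the simulations of Ref.~\cite{PL}, and write $\E$ for the average. By $T=\infty$ we mean the limiting distribution, in which $U_m$ is Haar distributed on the closure of $\{e^{-iH_mt}\}$.

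The effective descriptions start from $\omega_0=\rho_0$. Let $\D_m(x)=\sum_EP_ExP_E$, where the $P_E$ are the spectral projectors of $H_m$. The \emph{time average} (TA) model is
\begin{equation}
\omega_m^{\rm TA}=\D_m(\omega_{m-1}^{\rm TA}).
\end{equation}
For the \emph{GGE} model one chooses charges $\mathbf Q_m=(Q_{m,1},\dots,Q_{m,q})$ that commute with $H_m$, with $Q_{m,1}=H_m$. Let $\Omega_m(\rho)$ be the state of largest entropy in which these charges have the same expectation values as in $\rho$. It is unique, and hence commutes with $H_m$. Then
\begin{equation}
\omega_m^{\rm GGE}=\Omega_m(\omega_{m-1}^{\rm GGE}).
\end{equation}
The \emph{Gibbs} model is the case $q=1$. Inserting the effective states in \eqref{eq:W} defines $W_{\rm TA}$ and $W_{\rm GGE}$. The entropy production of a model is $\Sigma=S(\omega_N)-S(\rho_0)$.

Two spectral parameters will appear. List the eigenvalues of $H_m$ with multiplicity, and call the non-zero differences $E_j-E_k$ its gaps. We denote by $G\ge1$ the largest number of gaps of any one $H_m$, $m\ge1$, in a closed interval of length $2\pi/T$. We denote by $\Delta$ the smallest positive gap of these Hamiltonians. At $T=\infty$, $G$ is the gap degeneracy, which equals one for almost every local Hamiltonian \cite{Huang}. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

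\section{Equilibration under repeated quenches}\label{sec:main}

\subsection{Time averaged states}

Let $\deff=1/\tr[(\omega_1^{\rm TA})^2]$. For many-body systems this number is typically exponential in the system size. Our main result is the following.

\begin{result}[Validity of the TA model]\label{res:TA}
For every initial state, every protocol and all Hermitian $A_1,\dots,A_r$,
\begin{equation}\label{eq:main}
\sum_i\E\,\big|\tr A_i(\rho_N-\omega_N^{\rm TA})\big|^2\le\frac{c\,G}{\deff}\Big\|\sum_iA_i^2\Big\| .
\end{equation}
One can take $c=2$ for $T=\infty$, $c=12$ for $T\ge10\sqrt d/\Delta$, and $c=5N$ for every $T>0$.

Suppose moreover that $T=\infty$ and that, for each $H_m$, the numbers $E_k-E_1$, $k\ge2$, are rationally independent. With $p=\|\omega_1^{\rm TA}\|$, every Hermitian $A$ of unit norm then satisfies
\begin{equation}\label{eq:tail}
\Pr\big[|\tr A(\rho_N-\omega_N^{\rm TA})|\ge\epsilon\big]\le2e^{-\epsilon^2/(16p)} .
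\end{equation}
\end{result}

The proof is in Appendix~\ref{app:TA}. The quenches may be arbitrarily large and numerous. Choosing $A=H_N$ gives
\begin{equation}\label{eq:WTA}
\E\,|W-W_{\rm TA}|^2\le c\,G\,\|H_N\|^2/\deff .
\end{equation}
Fixed unitaries between the waiting periods can be absorbed by conjugating the later Hamiltonians and the $A_i$. For unitary interventions, Result~\ref{res:TA} thus replaces the exponential factors of Refs.~\cite{Dowling1,Dowling2} by a constant at long times, and by a linear factor at all times. Eq.~\eqref{eq:tail} extends concentration after one quench \cite{Riddell} to any number of them. By a union bound, the model is accurate at all steps simultaneously as long as $\ln N\ll\epsilon^2/p$.

At $T=\infty$, the bound \eqref{eq:main} is optimal up to a factor of two. To see this, take all $H_m$ equal, with $d$ even and rationally independent levels. Let $\rho_0$ be the uniform superposition of the eigenstates and $A=\sum_j(|2j-1\rangle\langle2j|+{\rm h.c.})$. Then $\tr A\rho_N$ is $2/d$ times a sum of $d/2$ independent cosines, with variance $1/d=1/\deff$.

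\subsection{Generalised Gibbs ensembles}

By Result~\ref{res:TA}, the validity of the GGE model becomes a comparison of two deterministic recursions. We first ask which charges give correct predictions for every initial state.

\begin{result}[Criterion for the charges]\label{res:crit}
For Hermitian $A$, let $\delta(A)$ be the operator norm distance of $\D_m(A)$ from the real span of the identity and the $Q_{m,i}$. Then
\begin{equation}
\delta(A)\le\sup_\rho\big|\tr A\,(\D_m(\rho)-\Omega_m(\rho))\big|\le2\delta(A).
\end{equation}
\end{result}

The working assumption of Ref.~\cite{PL} is that each GGE predicts the charges of the next Hamiltonian. On time average, it therefore holds for all states if and only if $\delta(Q_{m+1,i})=0$ for all $i$. This is the case for free fermions.

For interacting systems one expects agreement only for states with sharp charges. Write $\mathbf Q_{m+1}-\mathbf Q_m=l_m\mathbf V_m$ with step lengths $l_m\ge0$. For a list $\mathbf A$ of observables, let
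\begin{equation}
\Xi_m(\mathbf A)=\sum_i\big(A_i-\tr A_i\omega_m^{\rm GGE}\big)^2 .
\end{equation}

\begin{result}[From single to repeated quenches]\label{res:eth}
Suppose that for $1\le m<N$
\begin{equation}\label{eq:eth}
\D_m\big(\Xi_m(\mathbf V_m)\big)\le\varepsilon^2+\Lambda^2\,\Xi_m(\mathbf Q_m).
\end{equation}
Let $L=\sum_ml_m$, and let $s_1^2$ be the sum of the variances of the $Q_{1,i}$ in $\rho_0$. Then
\begin{equation}
|W_{\rm TA}-W_{\rm GGE}|\le e^{\Lambda L}(s_1+\varepsilon L).
\end{equation}
\end{result}

Condition \eqref{eq:eth} is a form of generalised eigenstate thermalisation \cite{Cassidy}: stationary states with nearly the predicted charges have nearly the predicted value of $\mathbf V_m$. It is a hypothesis, which we do not prove for specific interacting models. For extensive charges on $n$ sites, with $\Lambda L=O(1)$ and $s_1,\varepsilon L=o(n)$, the two models give the same work per site however finely the path is divided.

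\subsection{Gibbs ensembles in the system--bath setting}

When only a small subsystem is driven, the decay of a thermal two-point function is enough. Fix $\beta>0$, and let $\sigma_m=e^{-\beta H_m}/Z_m$ be the Gibbs state of system and bath together. For $v=H_{m+1}-H_m$, set $V_m=(v-\tr\sigma_mv)/(2\|v\|)$, with $V_m=0$ if $v=0$. Let $V_m(t)$ be its Heisenberg evolution under $H_m$.

\begin{result}[Validity of the Gibbs model]\label{res:gibbs}
Let $L=\sum_m\|H_m-H_{m-1}\|$ and $K=S(\rho_0\|\sigma_0)+2\beta L$. Suppose that for $1\le m<N$
\begin{equation}
\frac2T\int_0^T|\tr\sigma_mV_m(t)V_m|\,dt\le R<1 .
\end{equation}
Then the work $W_{\rm eff}$ of each of the three models satisfies
\begin{equation}
\E\,|W-W_{\rm eff}|\le\frac{4L(K+1)}{\ln(1/R)} .
\end{equation}
\end{result}

Neither $N$, the size of the bath nor its level spacing enters, and the coupling may be strong. This is a many-quench counterpart of return to equilibrium \cite{Robinson,FBC}. Unlike the isothermal theorem \cite{AbouSalem}, it allows large steps. Results \ref{res:crit}--\ref{res:gibbs} are proven in Appendix~\ref{app:GGE}.

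\section{Entropy production and the minimum work principle}\label{sec:work}

Consider a path $H(u)=\sum_kE_k(u)\proj{k(u)}$, $u\in[0,1]$, with twice continuously differentiable eigenvectors, and let $\rho_0=\sum_kp_k\proj{k(0)}$. The quasi-static process preserves the populations and extracts $W_{\rm qs}=\sum_kp_k(E_k(0)-E_k(1))$. The minimum work principle asserts that no realisation of the path extracts more. This is known to hold when the quasi-static final state is passive \cite{Allahverdyan,PL}; see Ref.~\cite{Steimetz} for a recent discussion. To obtain a converse, define
\begin{align}
g_{jk}&=\int_0^1|\langle j(u)|\partial_uk(u)\rangle|^2du,\nonumber\\
w_{jk}&=g_{jk}\,(p_j-p_k)\big(E_k(1)-E_j(1)\big).
\end{align}

\begin{result}[Work in slow protocols]\label{res:slow}
Suppose that, for all but finitely many $u$, the numbers $E_j(u)-E_k(u)$, $j\ne k$, are distinct. Let $H_m=H(m/N)$ and $T=\infty$. As $N\to\infty$,
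\begin{equation}\label{eq:limit}
N(W_{\rm qs}-W)\longrightarrow\sum_{j<k}w_{jk}\,\xi_{jk}
\end{equation}
in distribution, where the $\xi_{jk}$ are independent exponential variables of mean one. Moreover, $N(W_{\rm qs}-W_{\rm TA})\to\sum_{j<k}w_{jk}$. If $H(1)$ is non-degenerate and all $p_k>0$, the TA model has
\begin{equation}\label{eq:sigma}
N\Sigma\longrightarrow\sum_{j<k}g_{jk}(p_j-p_k)\ln(p_j/p_k).
\end{equation}
\end{result}

The proof is in Appendix~\ref{app:slow}. Suppose that all $g_{jk}$ are positive, as for a generic path. Then \emph{the unitary dynamics obeys the minimum work principle if and only if the quasi-static final state is passive}. Indeed, a passive state has the least energy on its unitary orbit \cite{Pusz}, so that $W\le W_{\rm qs}$ for all waiting times. If the state is not passive, some $w_{jk}$ is negative, and by \eqref{eq:limit} the probability of $W>W_{\rm qs}$ has a positive limit.

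The effective model sees only the sum of the $w_{jk}$. It can therefore predict a loss for all large $N$, although a finite fraction of the realisations beats the quasi-static process.

\section{Free fermionic systems}\label{sec:fermions}

\subsection{Correlation matrices and the GGE}

Let $H_m=\sum_{x,y=1}^n(h_m)_{xy}a_x^\dagger a_y$, and let $\gamma_m$ be the correlation matrix, $(\gamma_m)_{xy}=\tr\rho_ma_y^\dagger a_x$. It evolves by conjugation with $e^{-ih_mt_m}$, and $\tr\rho_mH_m=\tr\gamma_mh_m$.

The many-body gaps are now exponentially degenerate, so we work with the single-particle problem. In this section $G$, $\Delta$ and $\D_m$ refer to the $n\times n$ matrices $h_m$. The charges are the number-conserving quadratic operators that commute with $H_m$. For non-degenerate $h_m$ they are spanned by the mode occupations. The GGE is then the number-conserving Gaussian state with correlation matrix $\bar\gamma_m=\D_m(\bar\gamma_{m-1})$, where $\bar\gamma_0=\gamma_0$.

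\subsection{Unrestricted Hamiltonians}

We call $\rho_0$ \emph{clustering} to order $2k$ if it commutes with the particle number and its truncated (connected) correlation functions of orders $4$ to $2k$ are summable. That is, with any one site fixed, the sum of their moduli over the other sites is at most a constant $\Gamma$. For a set $X$ of sites, let
\begin{equation}
I=\max_{x\in X}\|\D_N(\proj x)\|_2^2 .
\end{equation}
This inverse participation ratio is $O(1/n)$ when the eigenspaces of $h_N$ have weights $O(1/n)$ on $X$.

\begin{result}[Validity of the GGE for free fermions]\label{res:ferm}
(i) For every initial state and $T\ge4/\Delta$,
\begin{equation}\label{eq:fermW}
\E\,|W-W_{\rm GGE}|^2\le\Big(5G\|h_N\|^2+\frac{3\|h_N\|_2^2}{T^2\Delta^2}\Big)\Sigma .
\end{equation}
At $T=\infty$ one has $\E W=W_{\rm GGE}$, and the right hand side can be replaced by $G\|h_N\|^2\Sigma/2$.

(ii) Let $\rho_0$ be clustering to order $2k$, and let $A$ be a product of $2k$ creation and annihilation operators on sites of $X$. For $T\ge10\sqrt n/\Delta$,
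\begin{equation}
\E\,\big|\tr A(\rho_N-\omega_N^{\rm GGE})\big|\le C_{k,\Gamma}\sqrt{GI},
\end{equation}
where the constant depends only on $k$ and $\Gamma$.
\end{result}

The proofs for this section are in Appendix~\ref{app:ferm}. By (i), the entropy production predicted by the model bounds its own error. As $\Sigma\le n\ln2$, the long-time error in the work per site is $O(\sqrt{G/n})$ for bounded $h_N$ and every $N$. Part (ii) extends Gaussification \cite{Gluza16,Gluza19,Murthy} to arbitrary sequences of quenches, and requires extended modes only of the last Hamiltonian.

For the chains studied in Ref.~\cite{PL}, the gap condition can be verified.

\begin{lemma}[Non-resonance of chains]\label{lem:chain}
Let $h$ describe an open chain with non-zero nearest-neighbour hoppings and on-site energies $\epsilon_1,\dots,\epsilon_n$. Fix all parameters except $\epsilon_1$. For all but countably many $\epsilon_1$, the eigenvalues of $h$ are rationally independent. In particular, $G=1$ at $T=\infty$.
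\end{lemma}

\subsection{Restricted Hamiltonians and the minimum work principle}

Local quenches extract work of order one, which calls for a finer estimate. Let $f$ be a Lipschitz function, to be thought of as the occupation of a mode as a function of its energy. With $v_m=h_{m+1}-h_m$, define
\begin{equation}
W_f=-\tr\gamma_0v_0-\sum_{m=1}^{N-1}\tr f(h_m)v_m .
\end{equation}

\begin{result}[Local quenches on a GGE]\label{res:local}
Let $L=\sum_m\|v_m\|_2$ and $K=\|\gamma_0-f(h_0)\|_2+{\rm Lip}(f)L$. Suppose that for $1\le m<N$
\begin{equation}\label{eq:R}
\frac2T\int_0^T\big|\tr e^{ih_mt}v_me^{-ih_mt}v_m\big|\,dt\le R\,\|v_m\|_2^2 .
\end{equation}
Then $\E|W-W_f|^2$ and $|W_{\rm GGE}-W_f|^2$ are both at most $K^2L^2R$.
\end{result}

Now let $h$ be the uniform open chain with hopping $g>0$ and zero on-site energies. Let $\gamma_0=f(h)$, with $f:[-2g,2g]\to[0,1]$ continuously differentiable. We call $h(u)=h+v(u)$ a \emph{weak local path} if $v$ is continuously differentiable, $v(0)=0$, and for some fixed $r$ each $v(u)$ acts on the first $r$ sites with $\|v(u)\|\le g/(2r^2)$.

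Along such a path \eqref{eq:R} holds with $R=4r^3/(gT)+o(1)$ as $n\to\infty$, uniformly over all partitions of the path into quenches. The waiting time needed for a given accuracy is thus independent of both $n$ and $N$. Taking $n\to\infty$ and then $T\to\infty$, the true work equals $W_f$, and the quasi-static work is $W_{\rm qs}=-\int_0^1\tr f(h(u))v'(u)\,du$.

\begin{result}[Minimum work principle for a GGE]\label{res:mwp}
In this limit the following hold.

(i) $W\le W_{\rm qs}$ for all partitions of all weak local paths if and only if $f$ is non-increasing.

(ii) For a given weak local path $v(u)=uv$, $W\le W_{\rm qs}$ for all partitions if and only if $\nu(u)=\tr f(h+uv)v$ is non-increasing on $[0,1]$.
\end{result}

As an example, take $v=s\proj1$ with $0<|s|\le g/2$. For the inverted population $f(E)=1/2+E/(4g)$ one has $\nu(u)=s/2+us^2/(4g)$. Then $N$ equal steps give
\begin{equation}
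W-W_{\rm qs}=\frac{s^2}{8gN}>0 .
\end{equation}
This is an exact instance, for the unitary dynamics, of the violation observed numerically in Ref.~\cite{PL}.

In contrast, $f(E)=1/2-(E^3/g^3-2E/g)/8$ is not monotonic. Since $\langle1|h(u)^3|1\rangle=u^3s^3+2usg^2$, it gives $\nu(u)=s/2-u^3s^4/(8g^3)$, which decreases. In a macroscopic bath, the principle can therefore hold along a particular path despite a population inversion.

\section{Conclusions}

We have shown that a closed system driven at random times follows the iterated time average, with an error essentially no larger than the standard bound for a single quench. The Gibbs and GGE descriptions inherit this property under conditions on single Hamiltonians, which we have verified for classes of free fermionic chains. The quasi-static limit of Ref.~\cite{PL} can thus be taken within the unitary dynamics, where we have characterised the minimum work principle in two settings.

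Several limitations remain. For generic interacting systems, the $N$-independent bound in Result~\ref{res:TA} needs exponentially long waiting times, and Results \ref{res:eth} and \ref{res:gibbs} rest on their stated hypotheses. Result~\ref{res:mwp} excludes driving strong enough to bind a state, as occurs in the local protocols simulated in Ref.~\cite{PL}; Result~\ref{res:ferm}(i) does apply to those. It would also be interesting to know whether the bounds extend to protocols with measurements and feedback.

\appendix

\section{Time averaged states under repeated quenches}\label{app:TA}

Write $\U_mx=U_mxU_m^\dagger$, $\Phi_m=\E\,\U_m$ and $\Off_m=1-\D_m$. Both $\D_m$ and $\Off_m$ are orthogonal projections for $\langle x,y\rangle=\tr x^\dagger y$. Let $C=\pi^2/4$ for finite $T$ and $C=1$ for $T=\infty$. Our first lemma adapts the single-quench argument of Refs.~\cite{Short,ShortFarrelly}.

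\begin{lemma}[One step]\label{lem:one}
Let $x$ and the $B_i$ be Hermitian, and $\alpha=\|\sum_iB_i^2\|$. Then
\begin{equation}
\sum_i\E\,|\tr B_i(\U_m-\D_m)x|^2\le CG\alpha\,\|\Off_mx\|_2^2 .
\end{equation}
If $x\ge0$, the bound also holds with $\|\D_mx\|_2^2$ in place of $\|\Off_mx\|_2^2$.
\end{lemma}

\begin{proof}
In an eigenbasis of $H_m$, $\tr B_i(\U_m-\D_m)x=\sum_ac_ae^{-i\nu_at}$. Here $a=(j,k)$ runs over pairs with $\nu_a=E_j-E_k\ne0$, and $c_a=x_{jk}(B_i)_{kj}$. We claim that
\begin{equation}\label{eq:sieve}
\E\,\Big|\sum_ac_ae^{-i\nu_at}\Big|^2\le CG\sum_a|c_a|^2 .
\end{equation}
For $T=\infty$ this is Cauchy--Schwarz within each group of equal gaps. For finite $T$, bound the uniform density on $[0,T]$ from above by
\begin{equation}
\frac{\pi^2}{8T}\Big(\frac{\sin y}y\Big)^2,\qquad y=\frac{\pi(t-T/2)}{2T}.
\end{equation}
This function has integral $\pi^2/4$, and its Fourier transform vanishes outside $[-\pi/T,\pi/T]$. Expanding the square and using $2|c_ac_b|\le|c_a|^2+|c_b|^2$ gives \eqref{eq:sieve}.

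It remains to bound $\sum_{E_j\ne E_k}b_{jk}|x_{jk}|^2$, where $b_{jk}=\sum_i|(B_i)_{jk}|^2$. The matrix $b$ is symmetric with row sums at most $\alpha$. The first claim follows from $b_{jk}\le\alpha$, and the second from $|x_{jk}|^2\le(x_{jj}^2+x_{kk}^2)/2$.
\end{proof}

At finite $T$ the dephasing is imperfect. For the mean evolution of one eigenstate this effect was studied in Refs.~\cite{Boixo,Chiang}. The next lemma treats arbitrary matrices and includes the fluctuations.

\begin{lemma}[Many steps]\label{lem:many}
Let $x$ be Hermitian, $x_N=\U_N\cdots\U_1x$, $y_m=\D_m\cdots\D_1x$ and $\ell=\|x\|_2^2-\|y_N\|_2^2$. Let $\eta=2/(T\Delta)<1$. For Hermitian $A_i$ with $\alpha=\|\sum_iA_i^2\|$,
\begin{multline}
\sum_i\E\,|\tr A_i(x_N-y_N)|^2\\
\le\Big(\frac{CG\alpha}{(1-\eta)^2}+\frac{\eta^2}{1-\eta^2}\sum_i\|A_i\|_2^2\Big)\ell .
\end{multline}
\end{lemma}

\begin{proof}
Since $|\E e^{-i\nu t}|\le\eta$ for every gap $\nu$, the map $\Phi_m-\D_m=\Off_m\Phi_m\Off_m$ has norm at most $\eta$. Hence, for every $z$,
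\begin{equation}\label{eq:loss}
(1-\eta^2)\|\Off_mz\|_2^2\le\|z\|_2^2-\|\Phi_mz\|_2^2,
\end{equation}
and likewise for the adjoint $\Phi_m^*$. Also $\sum_m\|\Off_my_{m-1}\|_2^2=\ell$. Put $\Phi=\Phi_N\cdots\Phi_1$ and $\kappa=\eta/\sqrt{1-\eta^2}$.

\emph{Bias.} We have
\begin{equation}
\Phi x-y_N=\sum_m\Phi_N\cdots\Phi_{m+1}(\Phi_m-\D_m)y_{m-1}.
\end{equation}
Let $z_m=\Phi_{m+1}^*\cdots\Phi_N^*z$. Cauchy--Schwarz and a telescoping sum of \eqref{eq:loss} give
\begin{align}
|\langle z,\Phi x-y_N\rangle|&\le\eta\sum_m\|\Off_mz_m\|_2\|\Off_my_{m-1}\|_2\nonumber\\
&\le\kappa\sqrt{\ell\,(\|z\|_2^2-\|\Phi^*z\|_2^2)} .\label{eq:bias}
\end{align}
With $z=A_i$, the squared bias is at most $\kappa^2\ell\|A_i\|_2^2$.

\emph{Distance.} Let $M=\E\|x_N-y_N\|_2^2$. Since $\|x_N\|_2=\|x\|_2$,
\begin{align}
M&=\ell-2\langle y_N,\Phi x-y_N\rangle\nonumber\\
&=\|x-\Phi^*y_N\|_2^2+\|y_N\|_2^2-\|\Phi^*y_N\|_2^2 .
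\end{align}
Thus \eqref{eq:bias} with $z=y_N$ gives $M\le\ell+2\kappa\sqrt{\ell M}$, that is, $M\le\ell(1+\eta)/(1-\eta)$. Moreover,
\begin{equation}\label{eq:M}
\|x\|_2^2-\|\Phi x\|_2^2=\E\|x_N-\Phi x\|_2^2\le M .
\end{equation}

\emph{Variance.} With $\bar x_m=\Phi_m\cdots\Phi_1x$,
\begin{equation}
x_N-\Phi x=\sum_m\U_N\cdots\U_{m+1}(\U_m-\Phi_m)\bar x_{m-1}.
\end{equation}
The $m$-th term has zero mean over $U_m$, and later terms do not depend on $U_m$. The variances therefore add. Fix $U_{m+1},\dots,U_N$ and move them onto the $A_i$, which leaves $\alpha$ unchanged. A variance is at most the mean square deviation from any constant, so Lemma~\ref{lem:one} bounds the $m$-th contribution by $CG\alpha\|\Off_m\bar x_{m-1}\|_2^2$. By \eqref{eq:loss} and \eqref{eq:M}, the sum is at most $CG\alpha M/(1-\eta^2)\le CG\alpha\ell/(1-\eta)^2$. Adding the squared bias proves the lemma.
\end{proof}

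\begin{proof}[Proof of Result \ref{res:TA}]
Normalise $\alpha=1$, drop the superscript TA, and set $P_m=\tr\omega_m^2$. We decompose
\begin{equation}\label{eq:decomp}
\rho_N-\omega_N=\sum_m\U_N\cdots\U_{m+1}(\U_m-\D_m)\omega_{m-1}.
\end{equation}
Pair each term with the $A_i$ and fix the later unitaries. By Lemma~\ref{lem:one}, the mean square of the first term, summed over $i$, is at most $CGP_1$. For $m\ge2$ it is at most
\begin{equation}
CG\|\Off_m\omega_{m-1}\|_2^2=CG(P_{m-1}-P_m).
\end{equation}
These bounds sum to at most $2CGP_1$. At $T=\infty$ we have $\Phi_m=\D_m$, so the terms are uncorrelated and $c=2$. For arbitrary $T$, Cauchy--Schwarz gives $c=2CN\le5N$.

Now let $T\ge10\sqrt d/\Delta$, so that $\eta\le1/7$ and $\eta^2d\le1/25$. The terms $m\ge2$ of \eqref{eq:decomp} add up to $x_N-y_N$ for $x=\omega_1$. Here $\ell\le P_1$ and $\sum_i\|A_i\|_2^2\le d$, so Lemma~\ref{lem:many} bounds their mean square by $3.4\,GP_1$. The triangle inequality gives $c=(\pi/2+\sqrt{3.4})^2<12$.

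For \eqref{eq:tail}, the eigenphases $\theta_k$ of each $U_m$ may be taken independent and uniform, as a global phase is irrelevant. We use the following consequence of the logarithmic Sobolev inequality on the circle \cite{BGL}: a smooth real function $F$ of such phases, with zero mean and $|\nabla F|\le a$, satisfies $\E e^{\lambda F}\le e^{\lambda^2a^2/2}$.

For fixed later unitaries, the $m$-th term of \eqref{eq:decomp} contributes $F=\tr B(x-\omega_m)$, where $\|B\|=1$ and $x=\U_m\omega_{m-1}$. Then
\begin{equation}
|\partial_kF|=|\langle k|[x,B]|k\rangle|\le2\|(\Off_mx)|k\rangle\| ,
\end{equation}
so $|\nabla F|^2\le4(P_{m-1}-P_m)$. For $m=1$ we use instead $|\langle k|xB|k\rangle|^2\le p\,\langle k|BxB|k\rangle$, which gives $|\nabla F|^2\le4p$. As $P_1\le p$, these bounds sum to at most $8p$. Averaging over $U_1,U_2,\dots$ in this order yields $\E e^{\lambda\tr A(\rho_N-\omega_N)}\le e^{4p\lambda^2}$. Markov's inequality with $\lambda=\pm\epsilon/(8p)$ gives \eqref{eq:tail}.
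\end{proof}

\section{Gibbs and generalised Gibbs ensembles}\label{app:GGE}

\begin{proof}[Proof of Result \ref{res:crit}]
Since $\Omega_m(\rho)$ is stationary, the error equals $\tr[(\D_m(A)-Q)(\rho-\Omega_m(\rho))]$ for every $Q$ in the span. This gives the upper bound.

If $\delta(A)>0$, duality of the operator and trace norms provides a Hermitian $X$ of unit trace norm, orthogonal to the span, with $\tr X\D_m(A)=\delta(A)$. Being traceless, $X=(\rho-\rho')/2$ for two states. These have the same charges and hence the same GGE. Their time averages of $A$ differ by $2\delta(A)$, so for one of them the error is at least $\delta(A)$.
\end{proof}

\begin{proof}[Proof of Result \ref{res:eth}]
Let $s_m^2=\tr\omega_m^{\rm TA}\,\Xi_m(\mathbf Q_m)$, which agrees with the given $s_1$. By the GGE recursion, $\Xi_{m+1}(\mathbf Q_{m+1})=\Xi_m(\mathbf Q_{m+1})$, and this operator commutes with $H_{m+1}$. Therefore
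\begin{equation}
s_{m+1}^2=\tr\omega_m^{\rm TA}\,\Xi_m(\mathbf Q_m+l_m\mathbf V_m).
\end{equation}
The map $\mathbf A\mapsto(\tr\omega_m^{\rm TA}\,\Xi_m(\mathbf A))^{1/2}$ is a seminorm, and $\omega_m^{\rm TA}$ is invariant under $\D_m$. Thus \eqref{eq:eth} implies $s_{m+1}\le s_m+l_m(\varepsilon+\Lambda s_m)$, and so $s_N\le e^{\Lambda L}(s_1+\varepsilon L)$. Finally, $|W_{\rm TA}-W_{\rm GGE}|\le s_N$, because $H_N$ is one of the charges.
\end{proof}

\begin{proof}[Proof of Result \ref{res:gibbs}]
The argument is in the spirit of the relative entropy method \cite{Yau,FBC}. For any state $\tau$, the difference $S(\tau\|\sigma_m)-S(\tau\|\sigma_{m-1})$ equals
\begin{equation}
\beta\tr\tau(H_m-H_{m-1})+\ln(Z_m/Z_{m-1}),
\end{equation}
which is at most $2\beta\|H_m-H_{m-1}\|$. Evolution under $H_m$ preserves $S(\tau\|\sigma_m)$. An effective equilibration cannot increase it, since it preserves the energy and does not lower the entropy. Hence $S(\rho_{m-1}\|\sigma_m)$ and $S(\omega_m\|\sigma_m)$ are at most $K$.

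Let $S(\tau\|\sigma_m)\le K$. Let $\chi(t)$ be the sign of $\tr\tau V_m(t)$, and set $B=\E_t\,\chi(t)V_m(t)$. Then $\|B\|\le1$, $\tr\sigma_mB=0$ and $\tr\sigma_mB^2\le R$. For $\lambda>0$, the Gibbs variational principle and the Golden--Thompson inequality give
\begin{equation}
\lambda\tr\tau B\le K+\ln\tr\sigma_me^{\lambda B}\le K+e^\lambda R .
\end{equation}
The last step uses $e^{\lambda b}\le1+\lambda b+e^\lambda b^2$ for $|b|\le1$. With $\lambda=\ln(1/R)$ we obtain $\E_t|\tr\tau V_m(t)|\le(K+1)/\ln(1/R)$.

Apply this to $\rho_{m-1}$, at fixed earlier times, and to the stationary state $\omega_m$. The claim follows from
\begin{equation}
W-W_{\rm eff}=\sum_{m=1}^{N-1}2\|H_{m+1}-H_m\|\tr(\omega_m-\rho_m)V_m .
\end{equation}
\end{proof}

\section{Slow protocols}\label{app:slow}

\begin{proof}[Proof of Result \ref{res:slow}]
Let $V(u)$ be the unitary with columns $|k(u)\rangle$. Choose their phases so that the anti-Hermitian matrix $J=-V^\dagger\partial_uV$ has zero diagonal. Write $V_m=V(m/N)$ and $U_m=V_m\theta_mV_m^\dagger$, with $\theta_m$ diagonal, and set $\Theta_m=\theta_m\cdots\theta_1$. The unitaries $Y_m=\Theta_m^\dagger V_m^\dagger U_m\cdots U_1V_0$ satisfy $Y_0=1$ and
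\begin{equation}
Y_m=\Theta_{m-1}^\dagger V_m^\dagger V_{m-1}\Theta_{m-1}Y_{m-1},
\end{equation}
where $V_m^\dagger V_{m-1}=1+J(m/N)/N+O(N^{-2})$.

Call $m$ regular if $m\ge2$ and $H_{m-1}$ satisfies the gap condition. The number of other indices is bounded in $N$. Put $X_m=\Theta_{m-1}^\dagger J(m/N)\Theta_{m-1}$ for regular $m$, and $X_m=0$ otherwise. Then, with a remainder uniform in the waiting times,
\begin{equation}\label{eq:Y}
Y_m-1=\frac1N\sum_{l\le m}X_lY_{l-1}+O(1/N).
\end{equation}
Given $\theta_1,\dots,\theta_{l-2}$, the matrix $Y_{l-1}$ is fixed and $X_l$ has zero mean. The sum is thus a martingale with bounded increments, and $\E\|Y_m-1\|_2^2=O(1/N)$. For the same reason, $N^{-1}\sum_lX_l(Y_{l-1}-1)$ has mean square $O(N^{-2})$. Hence
\begin{equation}
\sqrt N\,(Y_N-1)-\frac1{\sqrt N}\sum_lX_l\longrightarrow0
\end{equation}
in mean square.

For regular $l$, the gap condition implies that the entries $(X_l)_{jk}$ with $j<k$ are conditionally uncorrelated, with squared moduli $|J_{jk}(l/N)|^2$. Products of two such entries without complex conjugation have zero conditional mean. A martingale array with uniformly vanishing increments and convergent deterministic conditional covariances is asymptotically Gaussian \cite{HallHeyde}. The entries $\sqrt N(Y_N)_{jk}$, $j<k$, therefore converge to independent circular complex Gaussians $Z_{jk}$ of variance $g_{jk}$. The transposed entries converge to $-\bar Z_{jk}$, and second moments converge as well.

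The final populations are $\sum_k|(Y_N)_{jk}|^2p_k$, so
\begin{equation}
W_{\rm qs}-W=\sum_{j\ne k}\big(E_j(1)-E_k(1)\big)p_k|(Y_N)_{jk}|^2 .
\end{equation}
Since $|Z_{jk}|^2=g_{jk}\xi_{jk}$, this gives \eqref{eq:limit}. The claim on $W_{\rm TA}=\E W$ follows from the convergence of second moments. Finally, the populations of $\omega_N^{\rm TA}$ are $p_j+N^{-1}\sum_kg_{jk}(p_k-p_j)+o(1/N)$. Expanding the entropy to first order gives \eqref{eq:sigma}.
\end{proof}

\section{Free fermionic systems}\label{app:ferm}

\subsection{Unrestricted Hamiltonians}

\begin{proof}[Proof of Result \ref{res:ferm}]
(i) Apply Lemma~\ref{lem:many} to $x=\gamma_0$ and $A=h_N$, with $\eta\le1/2$. It suffices to show $\ell\le\Sigma/2$. Let $s$ be the binary entropy function. The function $s(x)+2x^2$ is concave on $[0,1]$, so dephasing does not decrease its trace. Hence
\begin{equation}
2\ell\le\tr s(\bar\gamma_N)-\tr s(\gamma_0)\le\Sigma ,
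\end{equation}
because $S(\omega_N^{\rm GGE})=\tr s(\bar\gamma_N)$ and $S(\rho_0)\le\tr s(\gamma_0)$. At $T=\infty$ we have $\eta=0$, $C=1$ and $\E\gamma_N=\bar\gamma_N$.

(ii) Let $O=e^{ih_1t_1}\cdots e^{ih_Nt_N}$. This is the evolution under the reversed protocol $-h_N,\dots,-h_1$. For a unit vector $\phi$,
\begin{equation}
\langle\phi|\gamma_N|\phi\rangle=\tr\big(\gamma_0\,O\proj\phi O^\dagger\big).
\end{equation}
We can thus apply Result~\ref{res:TA} with $\proj\phi$ as the state and $\gamma_0$ as the observable. If $\phi$ is supported on two sites $x,y\in X$, then $\proj\phi\le\proj x+\proj y$ and $1/\deff\le4I$. By polarisation,
\begin{equation}\label{eq:two}
\E\,|(\gamma_N-\bar\gamma_N)_{xy}|=O(\sqrt{GI}),\qquad x,y\in X .
\end{equation}

Next let $\psi_x=O|x\rangle$ for $x\in X$, and apply \eqref{eq:main} to the observables $\proj z$, $z=1,\dots,n$, whose squares sum to the identity. The effective state has purity at most $I$, so
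\begin{equation}\label{eq:four}
\E\sum_z|\psi_x(z)|^4\le\big(\sqrt{12GI}+\sqrt I\big)^2\le20\,GI .
\end{equation}

As in Refs.~\cite{Gluza16,Murthy}, this spreading suppresses connected correlations. In the Heisenberg picture, $a_x$ becomes $\sum_z\overline{\psi_x(z)}a_z$. Let $\kappa_r$ be an initial truncated function of order $r\ge4$. By multilinearity, the evolved one has modulus at most
\begin{multline}
\sum_{z_1,\dots,z_r}|\kappa_r(z_1,\dots,z_r)|\prod_i|\psi_{x_i}(z_i)|\\
\le\frac\Gamma r\sum_i\sum_z|\psi_{x_i}(z)|^4 ,
\end{multline}
by the inequality of arithmetic and geometric means and $|\psi|^r\le|\psi|^4$. This is always at most $\Gamma$, and by \eqref{eq:four} its mean is at most $20\,\Gamma GI$.

Expand $\tr A\rho_N$ in products of truncated functions. Terms with a block of order four or more contribute $O(GI)$ in mean. Anomalous two-point functions vanish in both states. The remaining terms therefore reproduce Wick's formula for $\tr A\omega_N^{\rm GGE}$, up to $O(\sqrt{GI})$ by \eqref{eq:two}. All constants depend only on $k$ and $\Gamma$. This proves the claim for $GI\le1$. Otherwise it is trivial, since $\|A\|\le1$.
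\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
By the Schur complement formula, the eigenvalues solve $\varphi(z)=\epsilon_1$, where
\begin{equation}
\varphi(z)=z-\sum_{l=1}^{n-1}\frac{c_l}{z-b_l}.
\end{equation}
The $b_l$ are the eigenvalues of the chain without its first site. They are distinct and $c_l>0$, because no eigenvector of an open chain vanishes at its end. Thus $\varphi'>0$, all poles are simple, and $\varphi$ is an analytic $n$-fold covering of the real projective line.

The equation $\varphi(z(\vartheta))=\tan\vartheta$ therefore has a solution $z(\vartheta)$ that is meromorphic along the real axis, with period $n\pi$ and one pole per period. The eigenvalues at $\epsilon_1=\tan\vartheta$ are $z(\vartheta+k\pi)$, $k=1,\dots,n$. These $n$ functions have their poles at different points, so no non-trivial linear combination of them vanishes identically. Each of the countably many non-trivial integer combinations hence has only isolated zeros.
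\end{proof}

\subsection{Restricted Hamiltonians}

\begin{proof}[Proof of Result \ref{res:local}]
For Hermitian matrices, $\|f(h)-f(h')\|_2\le{\rm Lip}(f)\|h-h'\|_2$ \cite{Bhatia}. Neither evolution under $h_m$ nor $\D_m$ increases the distance to $f(h_m)$. Hence $\gamma_{m-1}-f(h_m)$ and $\bar\gamma_m-f(h_m)$ have Hilbert--Schmidt norm at most $K$.

Let $x$ be either matrix, at fixed earlier times. Put $v(t)=e^{ih_mt}v_me^{-ih_mt}$ and $F(t)=\tr xv(t)$. Then
\begin{equation}
\E_tF^2\le K\,\|\E_tF(t)v(t)\|_2\le K\big(R\|v_m\|_2^2\,\E_tF^2\big)^{1/2}.
\end{equation}
For the second inequality, expand the squared norm and use $2|F(t)F(t')|\le F(t)^2+F(t')^2$ together with \eqref{eq:R}. Thus $\E_tF^2\le K^2R\|v_m\|_2^2$. Summing over $m$ with the triangle inequality proves both claims.
\end{proof}

We next verify \eqref{eq:R} for weak local paths. On the half-infinite chain, write $z=g(\zeta+\zeta^{-1})$ with $|\zeta|<1$. Then
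\begin{equation}
\langle x|(h-z)^{-1}|y\rangle=-\frac1g\sum_{l=0}^{\min(x,y)-1}\zeta^{|x-y|+2l+1}.
\end{equation}
Let $P$ project on the first $r$ sites. The block $\mathcal G=P(h-z)^{-1}P$ has norm at most $r^2/g$. The corresponding block for $h(u)$ is $(1+\mathcal Gv(u))^{-1}\mathcal G$, of norm at most $2r^2/g$. It follows that $h(u)$ has no spectrum outside $[-2g,2g]$, and neither have its compressions to $n$ sites. It also follows that its spectral measure, compressed by $P$, has a density $\varrho(E)$ of norm at most $2r^2/(\pi g)$ and total trace $r$. By Plancherel's theorem,
\begin{equation}
\int_0^\infty\|Pe^{-ih(u)t}P\|_2^2\,dt=\pi\int\tr\varrho^2\,dE\le\frac{2r^3}g .
\end{equation}
The integrand in \eqref{eq:R} is at most $\|v_m\|^2\|Pe^{-ih_mt}P\|_2^2$. The Taylor series of $Pe^{-ih(u)t}P$ for the finite and the infinite chain agree up to order $n-r$, so this block converges uniformly in $u$ and $t\le T$. This gives $R=4r^3/(gT)+o(1)$. Polynomial approximation of $f$ shows in the same way that $W_f$ and $W_{\rm qs}$ converge as $n\to\infty$, uniformly over partitions.

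\begin{proof}[Proof of Result \ref{res:mwp}]
(ii) For a partition $0=u_0<\dots<u_N=1$,
\begin{equation}\label{eq:nu}
W_f-W_{\rm qs}=\sum_{m=0}^{N-1}\int_{u_m}^{u_{m+1}}\big(\nu(u)-\nu(u_m)\big)\,du .
\end{equation}
This is non-positive if $\nu$ is non-increasing. Otherwise $\nu(a)<\nu(b)$ for some $a<b$. Replacing $a$ by a minimiser of the continuous function $\nu$ on $[a,b]$, we have $\int_a^b(\nu-\nu(a))>0$. A single quench from $a$ to $b$, with sufficiently fine steps elsewhere, makes \eqref{eq:nu} positive.

(i) Let $F'=f$. At finite $n$, $W_{\rm qs}=\tr F(h(0))-\tr F(h(1))$, and so
\begin{equation}
W_f-W_{\rm qs}=\sum_m\tr\big[F(h_{m+1})-F(h_m)-f(h_m)v_m\big].
\end{equation}
If $f$ is non-increasing, $F$ is concave, and every term is non-positive by Klein's inequality.

Conversely, let $f'(E_0)>0$ inside the band. The divided difference $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$ is continuous, and positive near $(E_0,E_0)$. For a unit vector $\phi$ on the half-infinite chain, let $\mu_s$ be its spectral measure for $h+s\proj\phi$. If $\mu_0$ is supported close to $E_0$, then $\iint f^{[1]}d\mu_0\,d\mu_0>0$. By continuity, this also holds for some $\phi$ supported on finitely many sites.

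Take $v=s\proj\phi$, which defines a weak local path for small $s$. Between eigenvectors of $h+v$ and $h$ with eigenvalues $x$ and $y$, the matrix element of $f(h+v)-f(h)$ is $f^{[1]}(x,y)$ times that of $v$. Hence, at finite $n$ and then in the limit,
\begin{equation}
\nu(1)-\nu(0)=s^2\iint f^{[1]}(x,y)\,d\mu_s(x)\,d\mu_0(y).
\end{equation}
Since $\mu_s\to\mu_0$ weakly as $s\to0$, this is positive for small $s\ne0$. By (ii), the principle fails along this path.
\end{proof}

\end{document}
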